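\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\kz}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Heat-trace asymptotics for Schr\"odinger operators\\
on metric graphs via the Born series}
\author{Claude}
\date{Autonomous unpublished manuscript}

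\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bolte, Egger and Rueckriemen that the
regularised heat trace of a Schr\"odinger operator on a finite metric graph has
a complete small-time expansion. The graph may be non-compact, and all
self-adjoint boundary conditions are allowed. The terms of the Born series for
the resolvent lead to exponential integrals over polytopes, and these are
expanded with the divergence theorem. No solutions of the Schr\"odinger equation
with a potential are needed. The first five coefficients are also computed.
\end{abstract}

\noindent{\small\textbf{Keywords:} Quantum graph, heat trace, resolvent, Born
series\\
\textbf{Mathematics Subject Classification:} 81Q35; 81Q10; 58J50; 47A10}

\section{Introduction}

Quantum graphs describe waves that travel along the edges of a network and are
scattered at its vertices. The model is a Schr\"odinger operator $H=-\Delta+V$
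on finitely many intervals and half-lines, coupled by boundary conditions at
their ends. As on a manifold, the trace of $\ue^{-tH}$ at small times is a source
of spectral invariants. When half-lines are present, their free semigroup has to
be subtracted before a trace can be taken.

For $V=0$ the small-time expansion can be read off from exact trace formulae
\cite{Roth,KPS,BE}. Rueckriemen \cite{Rue} treated potentials on compact graphs
with a parametrix, which requires all odd derivatives of $V$ to vanish at the
vertices and all even ones to be continuous there. The general result is due to
Bolte, Egger and Rueckriemen \cite{BER}. They start from WKB solutions on the
edges and use them to express the resolvent through a scattering matrix that
depends on $V$. This matrix, the Wronskians and certain integrals of the
solutions are then expanded to all orders, and a converse of Watson's lemma
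leads to the heat trace. High-energy expansions of solutions are also the basis
of related work on zeta functions \cite{HKT} and on trace identities for star
graphs \cite{DFS,Wed}.

Here we prove the main theorem of \cite{BER} without any asymptotic theory of
differential equations. The resolvent kernel of the Laplacian is a finite
combination of exponentials with piecewise linear exponents. Hence, on expanding
in powers of $V$, one only meets integrals
\[
\int_Q f(x)\,\ue^{-\kappa\ell(x)}\,\ud x
\]
in which $Q$ is a polytope, $f$ is smooth and $\ell\geq0$ is affine. One
integration by parts gains a factor $\kappa^{-1}$ and produces integrals of the
same kind over $Q$ and its facets. This single step accounts for the
contributions of the edges and of the vertices alike, to all orders.

The ingredients are known, and our contribution is to combine them. The
resolvent of the Laplacian was found by Kostrykin and Schrader \cite{KS06}.
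Expanding a heat trace in powers of the potential is a classical method on
$\rz^n$, see \cite{CdV,BSB}. The reduction of exponential integrals over a
polytope to its faces was used by Barvinok \cite{Bar}, see also \cite{DLR}. The
contour integral that links resolvent and heat asymptotics is standard, see
\cite{Gil}. We prove what we need of all this. Apart from textbook analysis, only
the self-adjointness of the Laplacian is taken from the literature.

Section~\ref{sec:QG} fixes the setting. In Section~\ref{sec:res} we derive the
resolvent of the Laplacian and set up the Born series. Integrals over polytopes
are the subject of Section~\ref{sec:poly}, and in Section~\ref{sec:resasy} they
yield the expansion of the resolvent trace, Theorem~\ref{thm:res}. The main
result, Theorem~\ref{thm:heat}, is proved in Section~\ref{sec:heat}. These two
statements correspond to Theorems~7.3 and~8.3 in the arXiv version of \cite{BER}.

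\section{Quantum graphs}
\label{sec:QG}

Let $\Gamma$ be a metric graph with $E_\inte$ internal edges $I_e=[0,l_e]$ and
$E_\ex$ external edges $I_e=[0,\infty)$. We write $\Gamma_\inte$ and $\Gamma_\ex$
for the internal and the external part, and $\cL$ for the length of
$\Gamma_\inte$. Functions live on the disjoint union of the intervals $I_e$.
Accordingly, $L^2(\Gamma)$ and the Sobolev spaces $W^{m,2}(\Gamma)$ are direct
sums over the edges. A function is called smooth if it is smooth on each $I_e$ up
to the end points, and a kernel if it is so on each $I_e\times I_{e'}$.

The $E=E_\ex+2E_\inte$ edge ends are labelled by $\alpha,\beta$. For $x$ on the
edge of $\alpha$, let $d_\alpha(x)$ be the distance from $\alpha$ to $x$ in
$I_e$, which is $x$ or $l_e-x$. The opposite end of an internal edge is denoted
by $\bar\alpha$, and the length of that edge by $l_\alpha$. We write
$\psi_\alpha$ for the value of a function $\psi$ at $\alpha$ and $\psi'_\alpha$
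for its derivative in the direction into the edge. These numbers form vectors
$\underline\psi,\underline{\psi'}\in\kz^E$.

Let $P$ be an orthogonal projector on $\kz^E$, let $P^\perp=1-P$, and let
$L=P^\perp LP^\perp$ be a self-adjoint matrix. The operator
$H_0\psi=-\psi''$ is self-adjoint on
\begin{equation}
\label{domain}
\cD(P,L)=\bigl\{\psi\in W^{2,2}(\Gamma):\
(P+L)\underline\psi+P^\perp\underline{\psi'}=0\bigr\},
\end{equation}
and all self-adjoint realisations of the Laplacian arise in this way
\cite{KS99,Kuc}. We study
\[
H=H_0+V,
\]
where $V$ is real and smooth. No relation between the values of $V$ at different
edge ends is imposed. As in \cite{BER}, we take $V=0$ on $\Gamma_\ex$. A
compactly supported potential on an external edge is reduced to this case by
inserting a Kirchhoff vertex of degree two beyond its support, which leaves $H$
unchanged.

The comparison operator $-\Delta_{D/N}$ is the Dirichlet or the Neumann Laplacian
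on the half-lines that form $\Gamma_\ex$. We put $\sigma=-1$ in the Dirichlet
case and $\sigma=1$ in the Neumann case, and let
$J:L^2(\Gamma_\ex)\to L^2(\Gamma)$ be extension by zero. For a compact graph all
terms containing $J$ are absent.

The spectral parameter is $-\kappa^2$ with $\re\kappa>0$. \emph{All estimates and
expansions in $\kappa$ refer to $|\kappa|\to\infty$ and are uniform in every
sector $|\arg\kappa|\leq\theta$ with $\theta<\pi/2$.} In particular,
$\ue^{-c\kappa}=O(\kappa^{-\infty})$ for $c>0$. The trace norm is denoted by
$\|\cdot\|_1$.

\section{Resolvents}
\label{sec:res}

Let $\phi_\alpha(x)=\ue^{-\kappa d_\alpha(x)}$ on the edge of $\alpha$, and
$\phi_\alpha=0$ on all other edges. Let $T$ be the $E\times E$ matrix with
$T_{\alpha\bar\alpha}=\ue^{-\kappa l_\alpha}$ for the ends of internal edges and
with all other entries zero. With $\mfS_\infty=1-2P$ we set, for large
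$\re\kappa$,
\begin{equation}
\label{S}
\begin{aligned}
\mfS&=(\kappa-L)^{-1}(\kappa+L)-2P=\mfS_\infty+2\sum_{j\geq1}\kappa^{-j}L^j,\\
M&=(1-\mfS T)^{-1}\mfS=\mfS+O(\kappa^{-\infty}).
\end{aligned}
\end{equation}

\begin{lemma}[\cite{KS06}]
\label{lem:free}
The operator $H_0$ is bounded from below. For large $\re\kappa$ the resolvent
$G_0=(H_0+\kappa^2)^{-1}$ has the kernel
\begin{equation}
\label{g}
g(x,y)=\frac1{2\kappa}\Bigl(\delta_{ee'}\,\ue^{-\kappa|x-y|}
+\sum_{\alpha,\beta}M_{\alpha\beta}\,\phi_\alpha(x)\phi_\beta(y)\Bigr),
\qquad x\in I_e,\ y\in I_{e'}.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in L^2(\Gamma)$ put $u(x)=\int_\Gamma g(x,y)f(y)\,\ud y$. The first term
in \eqref{g} is the Green function of the real line, so $u\in W^{2,2}(\Gamma)$
and $-u''+\kappa^2u=f$. Let $p_\beta=\int_\Gamma\phi_\beta f$, $q=Mp$ and
$s=p+Tq$. Evaluating $u$ at the edge ends gives
\[
2\kappa\,\underline u=s+q,\qquad 2\kappa\,\underline{u'}=\kappa(s-q).
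\]
The boundary condition in \eqref{domain} thus says that $Pq=-Ps$ and
$(\kappa-L)P^\perp q=(\kappa+L)P^\perp s$, that is, $q=\mfS s$. This holds by the
definition of $M$. Hence $u\in\cD(P,L)$, and $H_0+\kappa^2$ is surjective. As
$H_0$ is self-adjoint, $-\kappa^2$ lies in its resolvent set. This applies in
particular to all large real $\kappa$, which proves the lower bound.
\end{proof}

By the spectral theorem, $\|G_0\|=O(\kappa^{-2})$. We also need
\[
G=(H+\kappa^2)^{-1},\qquad G_\ex=J(-\Delta_{D/N}+\kappa^2)^{-1}J^*,\qquad
R(\kappa)=G-G_\ex .
\]
The kernel of $G_\ex$ is
$(2\kappa)^{-1}(\ue^{-\kappa|x-y|}+\sigma\ue^{-\kappa(x+y)})$ when $x,y$ lie on
the same external edge, and zero otherwise.

\begin{lemma}
\label{lem:tc}
For large $\re\kappa$ the operator $G_0-G_\ex$ is trace class. It depends
continuously on $\kappa$ in trace norm, and $\|G_0-G_\ex\|_1=O(\kappa^{-1})$. For
every bounded function $w$, the trace of $w(G_0-G_\ex)$ is the integral of its
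kernel over the diagonal.
\end{lemma}

\begin{proof}
The terms $\ue^{-\kappa|x-y|}$ cancel on the external edges. There remain
finitely many rank-one operators, which have norm $O(\kappa^{-2})$ because
$\|\phi_\alpha\|^2\leq(2\re\kappa)^{-1}$, and for each internal edge the operator
with kernel
\[
\frac{\ue^{-\kappa|x-y|}}{2\kappa}=\int_\rz\eta(x-z)\,\eta(y-z)\,\ud z,
\qquad\eta(z)=\ue^{-\kappa z}\,1_{\{z>0\}}.
\]
This is a product of two Hilbert--Schmidt operators between $L^2(I_e)$ and
$L^2(\rz)$. Both are continuous in $\kappa$ in the Hilbert--Schmidt norm, whose
square is $l_e/(2\re\kappa)$. The claims follow, since the trace of a product of
Hilbert--Schmidt operators with kernels $K_1,K_2$ is
$\iint K_1(x,z)K_2(z,x)\,\ud z\,\ud x$.
\end{proof}

Since $VG_\ex=0$, the operator $VG_0=V(G_0-G_\ex)$ is trace class as well. We
define $\tau_0(\kappa)=\tr(G_0-G_\ex)$ and, for $n\geq1$,
\begin{equation}
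\label{tau}
\tau_n(\kappa)=\tr(VG_0)^n
=\int_{\Gamma_\inte^n}V(x_1)g(x_1,x_2)\cdots V(x_n)g(x_n,x_1)\,\ud x .
\end{equation}
The integral formula is Lemma~\ref{lem:tc} for $n=1$. For $n\geq2$ it holds
because $VG_0$ is Hilbert--Schmidt.

\begin{prop}
\label{prop:born}
For large $\kappa$ in any of our sectors, $R(\kappa)$ is trace class and
continuous in trace norm, with $\|R(\kappa)\|_1=O(\kappa^{-1})$. The functions
$\tau_n$, $n\geq1$, are holomorphic, and for every $N\geq1$,
\begin{equation}
\label{born}
\tr R(\kappa)=\tau_0(\kappa)
+\frac1{2\kappa}\sum_{n=1}^N\frac{(-1)^{n-1}}{n}\,\tau_n'(\kappa)
+O(\kappa^{-2N-3}).
\end{equation}
\end{prop}

\begin{proof}
As $\|VG_0\|=O(\kappa^{-2})$, we have the Born series
\[
R(\kappa)=(G_0-G_\ex)+\sum_{n\geq1}(-1)^nG_0(VG_0)^n .
\]
It converges uniformly in trace norm, with a tail $O(\kappa^{-2N-3})$ after the
$N$-th term, because
\[
\|G_0(VG_0)^n\|_1\leq\|G_0\|\,\|VG_0\|_1\,\|VG_0\|^{n-1}\leq C^n|\kappa|^{-2n-1}.
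\]
The resolvent identity
$VG_0(\kappa)=VG_0(\kappa_0)\bigl(1-(\kappa^2-\kappa_0^2)G_0(\kappa)\bigr)$ shows
that $VG_0$ is holomorphic in trace norm, with derivative $-2\kappa VG_0^2$. By
cyclicity of the trace, $\tau_n'=-2\kappa n\tr G_0(VG_0)^n$, and \eqref{born}
follows.
\end{proof}

\section{Asymptotics of integrals over polytopes}
\label{sec:poly}

Let $\cA$ be the algebra of functions that are holomorphic for large $\re\kappa$
and have a complete asymptotic expansion in the powers $\kappa^{-j}$,
$j=0,1,2,\dots$. By \eqref{S} it contains the entries of $M$. Expansions in $\cA$
may be differentiated term by term. To see this, apply Cauchy's estimate to the
remainder on the disc of radius $\varepsilon|\kappa|$ about $\kappa$, which for
small $\varepsilon$ lies in a slightly wider sector.

A polytope of dimension $d$ is equipped with $d$-dimensional Lebesgue measure,
and a point has mass one.

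\begin{lemma}
\label{lem:poly}
Let $Q$ be a compact convex polytope, let $f\in C^\infty(Q)$, and let $\ell$ be
an affine function with $\ell\geq0$ on $Q$. Then
$I_Q(f)=\int_Qf\,\ue^{-\kappa\ell}$ belongs to $\cA$.
\end{lemma}

\begin{proof}
The integral is an entire function of $\kappa$, and it is bounded for
$\re\kappa\geq0$. We use induction on $\dim Q$. If $\ell$ is constant on $Q$, as
it is when $Q$ is a point, then $I_Q(f)$ is constant or $O(\kappa^{-\infty})$.
Otherwise choose a constant vector $v$ parallel to $Q$ with $\partial_v\ell=1$.
The divergence theorem for the field $f\ue^{-\kappa\ell}v$ gives
\[
I_Q(f)=\frac1\kappa\,I_Q(\partial_vf)
-\frac1\kappa\sum_F\langle v,\nu_F\rangle\,I_F(f),
\]
where $F$ runs through the facets of $Q$ and $\nu_F$ is the outer unit normal.
The terms $I_F$ belong to $\cA$ by induction. After $N$ such steps, $I_Q(f)$ is
written as an element of $\cA$ plus $\kappa^{-N}I_Q(\partial_v^Nf)=O(\kappa^{-N})$.
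Since $N$ is arbitrary, $I_Q(f)\in\cA$.
\end{proof}

\section{Asymptotics of the resolvent trace}
\label{sec:resasy}

\begin{theorem}
\label{thm:res}
There is a complete asymptotic expansion
\begin{equation}
\label{resexp}
\tr R(\kappa)\sim\sum_{n\geq1}c_n\kappa^{-n}.
\end{equation}
In terms of the wave number $k=\ui\kappa$ it reads $\sum_{n\geq1}b_nk^{-n}$ with
$b_n=\ui^nc_n$. The first coefficients are
\begin{equation}
\label{c}
\begin{aligned}
c_1&=\tfrac12\cL,\\
c_2&=\tfrac14\bigl(\tr\mfS_\infty-\sigma E_\ex\bigr),\\
c_3&=\tfrac12\tr L-\tfrac14\int_\Gamma V,\\
c_4&=\tfrac12\tr L^2-\tfrac14\sum_\alpha\mfS_{\infty,\alpha\alpha}V_\alpha,\\
c_5&=\tfrac12\tr L^3+\tfrac3{16}\int_\Gamma V^2
-\tfrac3{16}\sum_\alpha\bigl(\mfS_{\infty,\alpha\alpha}V'_\alpha
+4L_{\alpha\alpha}V_\alpha\bigr).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
For $\alpha\neq\beta$ the product $\phi_\alpha\phi_\beta$ vanishes unless
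$\beta=\bar\alpha$, and then it equals $\ue^{-\kappa l_\alpha}$ on an internal
edge. Thus
$\int_\Gamma\phi_\alpha\phi_\beta=\delta_{\alpha\beta}/(2\kappa)+O(\kappa^{-\infty})$,
and Lemma~\ref{lem:tc} together with \eqref{S} gives
\begin{equation}
\label{tau0}
\tau_0\sim\frac{\cL}{2\kappa}+\frac{\tr\mfS_\infty-\sigma E_\ex}{4\kappa^2}
+\frac12\sum_{j\geq1}\frac{\tr L^j}{\kappa^{j+2}} .
\end{equation}

Now let $n\geq1$. In \eqref{tau}, fix the edges on which $x_1,\dots,x_n$ lie, and
fix the order of these coordinates as real numbers. Up to null sets, this divides
the domain of integration into finitely many compact convex polytopes $Q$. On
each of them the exponents $|x_i-x_j|$ and $d_\alpha(x_i)+d_\beta(x_j)$ that
occur in \eqref{g} are affine and non-negative. Multiplying out the $n$ factors
$g$ therefore writes $\tau_n$ as a finite sum of terms
\[
m(\kappa)\int_QV(x_1)\cdots V(x_n)\,\ue^{-\kappa\ell(x)}\,\ud x,
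\]
where $\ell\geq0$ is affine and $m$ is $(2\kappa)^{-n}$ times a product of
entries of $M$. By Lemma~\ref{lem:poly}, $\tau_n\in\cA$, and so $\tau_n'\in\cA$.
As $N$ in \eqref{born} is arbitrary, \eqref{resexp} follows.

For \eqref{c} it suffices to take $N=2$. Integration by parts gives
\[
\int_\Gamma V\phi_\alpha^2=\frac{V_\alpha}{2\kappa}+\frac{V'_\alpha}{4\kappa^2}
+O(\kappa^{-3}).
\]
The terms with $\alpha\neq\beta$ in $\tau_1$ are again $O(\kappa^{-\infty})$, so
that
\begin{equation}
\label{tau1}
\tau_1=\frac1{2\kappa}\int_\Gamma V
+\frac1{4\kappa^2}\sum_\alpha\mfS_{\infty,\alpha\alpha}V_\alpha
+\frac1{8\kappa^3}\sum_\alpha\bigl(\mfS_{\infty,\alpha\alpha}V'_\alpha
+4L_{\alpha\alpha}V_\alpha\bigr)+O(\kappa^{-4}).
\end{equation}
In $\tau_2$, each term that contains an entry of $M$ has an integrand bounded by
$C|\kappa|^{-2}|\phi_\alpha(x_1)\phi_\beta(x_2)|$ and so contributes
$O(\kappa^{-4})$. In the remaining term we use the symmetry in $x_1,x_2$ and
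integrate by parts once in $x_2$. This gives
\begin{equation}
\label{tau2}
\begin{aligned}
\tau_2&=\frac1{2\kappa^2}\sum_{I_e\subset\Gamma_\inte}\int_0^{l_e}\!\int_{x_1}^{l_e}
V(x_1)V(x_2)\,\ue^{-2\kappa(x_2-x_1)}\,\ud x_2\,\ud x_1+O(\kappa^{-4})\\
&=\frac1{4\kappa^3}\int_\Gamma V^2+O(\kappa^{-4}).
\end{aligned}
\end{equation}
Inserting \eqref{tau0}--\eqref{tau2} into
$\tr R=\tau_0+\tau_1'/(2\kappa)-\tau_2'/(4\kappa)+O(\kappa^{-7})$ yields
\eqref{c}.
\end{proof}

\section{Asymptotics of the heat trace}
\label{sec:heat}

The regularity of the heat kernel follows from a standard Sobolev argument. We
write $\chi_A$ for the indicator function of a set $A$, and take scalar products
to be linear in the second entry.

\begin{lemma}
\label{lem:kernel}
For $t>0$ the operator $\ue^{-tH}$ has a bounded, smooth kernel $k_H(t;x,y)$ that
is non-negative on the diagonal. For every set $A\subset\Gamma$ of finite
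measure,
\[
\tr\bigl(\chi_A\ue^{-tH}\chi_A\bigr)=\int_Ak_H(t;x,x)\,\ud x .
\]
\end{lemma}

\begin{proof}
The identity $u''=Vu-Hu$ shows by induction that the domain of $H^m$ lies in
$W^{2m,2}(\Gamma)$. So $B=\ue^{-tH/2}$ maps $L^2(\Gamma)$ into every
$W^{m,2}(\Gamma)$, and it does so boundedly by the closed graph theorem. By
Sobolev's inequality there are $h^j_x\in L^2(\Gamma)$ with
\[
(Bf)^{(j)}(x)=\langle h^j_x,f\rangle,\qquad\sup_x\|h^j_x\|\leq C_j .
\]
Taylor's formula gives
$\|h^j_y-h^j_x-(y-x)h^{j+1}_x\|\leq C_{j+2}|y-x|^2$ on each edge. Hence
$h_x=h^0_x$ is a bounded, smooth function of $x$ with values in $L^2(\Gamma)$.
Now $(B^2f)(x)=\langle Bh_x,f\rangle$ and
$\overline{(Bh_x)(y)}=\langle h_x,h_y\rangle$, so $\ue^{-tH}=B^2$ has the kernel
$k_H(t;x,y)=\langle h_x,h_y\rangle$. Finally, for an orthonormal basis $(f_i)$,
\[
\tr(\chi_AB^2\chi_A)=\sum_i\|\chi_ABf_i\|^2
=\int_A\sum_i|\langle h_x,f_i\rangle|^2\,\ud x=\int_A\|h_x\|^2\,\ud x .
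\qedhere
\]
\end{proof}

We come to the main result. In it, $\Gamma(\cdot)$ is Euler's gamma function.

\begin{theorem}[\cite{BER}]
\label{thm:heat}
Let $H$ be a Schr\"odinger operator as in Section~\ref{sec:QG} on a compact or
non-compact metric graph. For every $t>0$ the operator
\[
D(t)=\ue^{-tH}-J\ue^{t\Delta_{D/N}}J^*
\]
is trace class and has a bounded, smooth kernel $k_{H,D/N}(t;x,y)$. As $t\to0^+$,
\begin{equation}
\label{heatexp}
\tr D(t)=\int_\Gamma k_{H,D/N}(t;x,x)\,\ud x\sim\sum_{n\geq1}a_nt^{\frac n2-1},
\qquad a_n=\frac{c_n}{\Gamma(n/2)} .
\end{equation}
Equivalently, with $b_n$ from Theorem~\ref{thm:res},
\begin{equation}
\label{ab}
a_{2n}=\frac{(-1)^n}{(n-1)!}\,b_{2n}\quad(n\geq1),\qquad
a_{2n+1}=\ui\,\frac{(-1)^{n+1}}{\Gamma(n+\frac12)}\,b_{2n+1}\quad(n\geq0).
\end{equation}
\end{theorem}

\begin{proof}
Let $\gamma_r$ be the boundary of the region $|\mu|\geq r$,
$|\arg\mu|\leq3\pi/4$, traversed from the lower to the upper half-plane. Choose
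$r_0>0$ so large that $H\geq-r_0/2$ and that Proposition~\ref{prop:born} applies
to $\kappa=\sqrt\mu$ in this region for $r=r_0$. Cauchy's formula and the
spectral theorem, applied to $H$ and to $-\Delta_{D/N}$, give
\[
D(t)=\frac1{2\pi\ui}\int_{\gamma_r}\ue^{t\mu}R(\sqrt\mu)\,\ud\mu,
\qquad t>0,\quad r\geq r_0 .
\]
By Proposition~\ref{prop:born} the integral converges in trace norm. Thus $D(t)$
is trace class, and the trace may be taken under the integral.

For $t\leq1/r_0$ we choose $r=1/t$ and substitute $\mu=z/t$. On $\gamma_1$ we
have $|z|\geq1$, and $|\ue^z|$ is integrable. Therefore \eqref{resexp} implies
that, for every $N$,
\[
\tr D(t)=\frac1{2\pi\ui t}\int_{\gamma_1}\ue^z\tr R\bigl(\sqrt{z/t}\bigr)\,\ud z
=\sum_{n<N}\frac{c_nt^{\frac n2-1}}{2\pi\ui}\int_{\gamma_1}\ue^zz^{-n/2}\,\ud z
+O\bigl(t^{\frac N2-1}\bigr).
\]
By Hankel's formula the last integral equals $2\pi\ui/\Gamma(n/2)$. This proves
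the expansion, and \eqref{ab} follows from $c_n=(-\ui)^nb_n$.

Lemma~\ref{lem:kernel} also applies to $-\Delta_{D/N}$ on $\Gamma_\ex$. Hence
$D(t)$ has a bounded, smooth kernel, which is real on the diagonal, and
\[
\int_Ak_{H,D/N}(t;x,x)\,\ud x=\tr\bigl(\chi_AD(t)\chi_A\bigr)
\]
for all $A$ of finite measure. The right-hand side is at most $\|D(t)\|_1$ in
modulus. Taking sets $A$ on which the integrand has a fixed sign shows that it is
integrable over $\Gamma$. Letting $A$ increase to $\Gamma$ then gives the
equality in \eqref{heatexp}.
\end{proof}

With \eqref{c}, the expansion begins as follows:
\begin{align*}
\tr D(t)={}&\frac{\cL}{\sqrt{4\pi t}}+\frac{\tr\mfS_\infty-\sigma E_\ex}{4}
+\Bigl(\tr L-\frac12\int_\Gamma V\Bigr)\sqrt{\frac t\pi}
+\Bigl(\frac12\tr L^2-\frac14\sum_\alpha\mfS_{\infty,\alpha\alpha}V_\alpha\Bigr)t\\
&+\Bigl(\frac23\tr L^3+\frac14\int_\Gamma V^2
-\frac14\sum_\alpha\mfS_{\infty,\alpha\alpha}V'_\alpha
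-\sum_\alpha L_{\alpha\alpha}V_\alpha\Bigr)\frac{t^{3/2}}{\sqrt\pi}+O(t^2).
\end{align*}

\begin{rem}
Our $b_1,\dots,b_4$ agree with those in the arXiv version of \cite{BER}, where
$\sigma$ is written as $\pm$. To compare $b_5$, use
$\int_\Gamma V''=-\sum_\alpha V'_\alpha$ and $2P^\perp=1+\mfS_\infty$. The two
expressions then agree once the last term printed there,
$-\frac1{8\ui}\sum_\alpha P^\perp_{\alpha\alpha}V'_\alpha$, is given the opposite
sign. A circle with Kirchhoff vertices of degree two confirms this correction. In
that case $g(x,x)$ is constant, so the part of $b_5$ that is linear in $V$ cannot
involve the $V'_\alpha$, whereas the printed sign would leave
$-\frac1{8\ui}\sum_\alpha V'_\alpha$. Also, the coefficient of $\sqrt t$ in the
last display of that version lacks the factor $\pi^{-1/2}$ required by
\eqref{ab}. Neither point affects the statement of its main theorem.
\end{rem}

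\end{document}
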